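\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Rotating polytopes and typical bodies inside convex Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a convex body $K$ in $\RR^d$ contains a translate of every rotation of a convex body $S$. Croft asked whether any two copies of $S$ in $K$ must then be connected by a continuous motion inside $K$. The answer is known to be yes if $d=2$ or if $S$ is a segment, and no for some $S$ when $d\geq 4$.

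We prove that the answer is yes whenever $S$ is a polytope, in every dimension. We also settle the remaining dimension by giving counterexamples in $\RR^3$. In fact, for each $d\geq 3$ the answer is no for a typical convex body $S$ in the sense of Baire category, and it can be no for the convex hull of a single convergent sequence. These results answer two questions of Janzer.
\end{abstract}

\section{Introduction}

Kakeya's needle problem comes in two forms: one may ask that a set contain a unit segment in each direction, or that a unit segment can actually be turned around in it. For convex sets in the plane, the study of these conditions goes back to P\'al~\cite{pal}. This paper is about whether the two conditions agree for convex sets when the needle is replaced by another shape.

By a \emph{convex body} we mean a non-empty compact convex set. Given $S,K\subseteq\RR^d$, a \emph{placement} of $S$ in $K$ is a pair $(\rho,w)\in\SO(d)\times\RR^d$ with $\rho S+w\subseteq K$. We call $\rho$ its \emph{orientation}, and we call a continuous path of placements a \emph{motion}. The set $K$ is \emph{$S$-Kakeya} if every orientation has a placement. Following Janzer~\cite{problems}, we say that $S$ has the \emph{Kakeya rotation property} if, in every $S$-Kakeya convex body, any two placements of $S$ are the ends of a motion.

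\begin{question}[Croft, see \cite{janzer}]\label{question_croft}
Does every convex body in $\RR^d$ have the Kakeya rotation property?
\end{question}

In the plane, Bae, Cabello, Cheong, Choi, Stehn and Yoon~\cite{reverse} showed that a convex shape which fits into another in every orientation can make a full turn inside it. Janzer~\cite{janzer} proved that for $d=2$ the placement can be chosen as a continuous function of the orientation. His main results in higher dimensions are that segments have the Kakeya rotation property for all $d$, and that for $d\geq4$ some convex body does not.

Janzer~\cite{janzer,problems} posed two questions. Is there a counterexample in $\RR^3$? For $d\geq 3$, does any body other than a segment or a ball have the property? In~\cite{problems} he also asked about some particular shapes, including cubes, and about which of the two behaviours is the more common. We know of no later progress on these problems.

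We begin by extending the theorem on segments to all polytopes. A polytope here is the convex hull of a non-empty finite set, and may have empty interior. Nothing is assumed about the container beyond compactness and convexity.

\begin{theorem}\label{theorem_polytopes}
For every $d\geq2$, every polytope in $\RR^d$ has the Kakeya rotation property.
\end{theorem}

A set and its convex hull have the same placements in a convex body, so this is really a statement about finite sets. The next theorem shows that it cannot be extended even to compact sets with one accumulation point. It also shows that the answer to Question~\ref{question_croft} is negative precisely when $d\geq3$.

\begin{theorem}\label{theorem_examples}
Let $d\geq3$. There are convex bodies $S\subseteq \RR^d$ with non-empty interior, of each of the following kinds, which do not have the Kakeya rotation property.
\begin{enumerate}[(a)]
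\item $S$ is the convex hull of a convergent sequence together with its limit.
\item $S$ is a centrally symmetric body of revolution, as close as we wish to the unit ball, whose boundary is $C^\infty$ and has positive curvature.
\end{enumerate}
In case (b), some $S$-Kakeya convex body contains a copy of $S$ that can be moved only to translates of itself.
\end{theorem}

By Theorem~\ref{theorem_polytopes}, the bodies with the Kakeya rotation property are dense in the complete metric space $\mathcal K_d$ of convex bodies in $\RR^d$ with the Hausdorff metric. Nevertheless, they are the exception.

\begin{theorem}\label{theorem_typical}
For every $d\geq3$, the bodies with the Kakeya rotation property form a meagre subset of $\mathcal K_d$.
\end{theorem}

Theorem~\ref{theorem_polytopes} is proved in Section~\ref{section_polytopes}. In Section~\ref{section_counter}, which can be read independently, we deduce Theorems~\ref{theorem_examples} and~\ref{theorem_typical} from one criterion on the support function of $S$. Section~\ref{section_concluding} lists some problems that remain open.

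Several ideas come from~\cite{janzer}: sorting the orientations by the size of the set of admissible translations, crossing the troublesome orientations along a generic path, and obstructing a motion by forcing its translation part to oscillate. The main new ingredient for Theorem~\ref{theorem_polytopes} is that a polytope which can slide inside a Kakeya body can also be sheared inside it (Lemma~\ref{lemma_shear}). As for the counterexamples, the construction in~\cite{janzer} uses exact contact with a cylinder, and is prevented from working in $\RR^3$ by Helly's theorem on the line. We use approximate contact at widely separated scales instead, so that each orientation is constrained by at most one scale.

\section{Polytopes in \texorpdfstring{$\RR^d$}{Rd}}\label{section_polytopes}

\subsection{Outline and first observations}

As the planar case is known~\cite{janzer} and the case of a point is trivial, in this section we fix $d\geq3$, a finite set $S\subseteq\RR^d$ with at least two points, and an $S$-Kakeya convex body $K$. Since $K$ contains segments in all directions, it has non-empty interior. The set of placements is compact, and each of the sets
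\[
I_\rho=\{w\in\RR^d:\rho S+w\subseteq K\}
\]
is non-empty and convex. We divide the orientations $\rho$ into three types.
\begin{itemize}
\item $\rho$ is \emph{loose} if some translate of $\rho S$ lies in the interior of $K$.
\item $\rho$ is \emph{pinned} if $I_\rho$ is a single point.
\item $\rho$ is \emph{sliding} otherwise.
\end{itemize}
Let $Z$ be the set of orientations that are not loose, and let $D\subseteq Z$ be the set of sliding ones. A translation witnessing that $\rho$ is loose does the same for all nearby orientations, so $Z$ is closed. The set $D$ is Borel, since $\{\rho:\operatorname{diam}I_\rho\geq1/k\}$ is closed for each $k$.

A path $\gamma$ in $\SO(d)$ \emph{lifts} if there is a continuous function $w$ with $w(t)\in I_{\gamma(t)}$ for all $t$. Two orientations are \emph{joined within} $O\subseteq\SO(d)$ if they are the ends of a path in $O$ that lifts. Because the sets $I_\rho$ are convex, we may then prescribe the placements at both ends, by adding a translation before and after the motion. In particular, being joined within $O$ is an equivalence relation on $O$. We will prove the following local form of Theorem~\ref{theorem_polytopes}.

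\begin{theorem}\label{theorem_local}
If $O\subseteq\SO(d)$ is open and connected, then any two elements of $O$ are joined within $O$.
\end{theorem}

Only sliding orientations can obstruct a lift, as the next lemma shows. We will prove that on leaving a sliding orientation in almost any direction we immediately meet loose orientations, and that these can be reached by a small detour. A measure argument then shows that almost every straight path in a chart crosses all its sliding orientations in such directions.

\begin{lemma}\label{lemma_lift}
Let $\gamma:[0,1]\to\SO(d)$ be continuous. Suppose that every $t$ with $\gamma(t)\in D$ has a neighbourhood in $[0,1]$ on which $\gamma$ lifts. Then $\gamma$ lifts.
\end{lemma}
\begin{proof}
Let $W$ be the relatively open set of times near which $\gamma$ lifts. It includes all $t$ for which $\gamma(t)$ is loose or sliding. By convexity of the sets $I_\rho$, a partition of unity combines the local lifts into a lift $w$ on $W$. For $t\notin W$, let $w(t)$ be the only point of $I_{\gamma(t)}$. If $t_n\to t\notin W$, then the sequence $w(t_n)$ is bounded and all its limit points lie in $I_{\gamma(t)}$. So $w$ is continuous at $t$ too.
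\end{proof}

\subsection{The main lemmas}

Let $M$ be the set of $d\times d$ matrices $A$ such that $K$ contains a translate of $AS$. Then $M$ is convex and contains $\SO(d)$. In studying a sliding orientation we may replace $S$ by a rotated copy and translate $K$. So we may assume that the orientation is the identity $\Id$, and that
\begin{equation}\label{eq_slide}
S+te\subseteq K\qquad\text{whenever }|t|\leq\delta,
\end{equation}
for some unit vector $e$ and some $\delta>0$. We think of $e$ as vertical, and call $\ip{s}{e}$ the \emph{height} of $s$.

\begin{lemma}\label{lemma_shear}
If \eqref{eq_slide} holds, then $\Id+eb\tp\in M$ and $\Id+be\tp\in M$ for all sufficiently small $b\in\RR^d$.
\end{lemma}

The first inclusion is immediate, as it only moves the points of $S$ vertically. For the second we show that the horizontal layers of $S$ can be shifted independently, up to a common translation. The next lemma is the dual form of this assertion, stated so as to allow induction on the dimension. For a convex set $L\ni 0$ in a Euclidean space $V$, write
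\[
N(L)=\{u\in V:\ip{u}{y}\leq0\text{ for all }y\in L\}.
\]

\begin{lemma}\label{lemma_layers}
Let $V$ be a finite-dimensional Euclidean space, $e\in V$ a unit vector and $\delta>0$. Let $x_1,\dots,x_m\in V$, not necessarily distinct, and let $L_1,\dots,L_m\subseteq V$ be closed convex sets containing $\pm\delta e$. Assume that for every $\rho\in\SO(V)$ there is some $w\in V$ with
\begin{equation}\label{eq_hyp}
\rho x_i-x_i+w\in L_i\qquad(i=1,\dots,m).
\end{equation}
Put $h_i=\ip{x_i}{e}$ and $H=\{h_1,\dots,h_m\}$, and let $C_h=\bigcap_{i:h_i=h}L_i$ for $h\in H$. If vectors $n_h\in N(C_h)$ satisfy $\sum_{h\in H}n_h=0$, then they are all zero.
\end{lemma}

Let us first see how this gives the shears.

\begin{proof}[Proof of Lemma~\ref{lemma_shear}]
We have $(\Id+eb\tp)s=s+\ip{b}{s}e\in K$ for $s\in S$ and small $b$. For the other inclusion, write $S=\{x_1,\dots,x_m\}$ and $L_i=K-x_i$. Then \eqref{eq_hyp} is the assumption that $K$ is $S$-Kakeya. The set
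\[
\Omega=\{(y_h-w)_{h\in H}: w\in\RR^d,\ y_h\in C_h\text{ for all }h\}\subseteq(\RR^d)^H
\]
is convex and contains $0$. A linear functional $(n_h)_{h\in H}$ which is non-positive on $\Omega$ has $n_h\in N(C_h)$ and $\sum n_h=0$, so it vanishes by Lemma~\ref{lemma_layers}. Thus $0$ is an interior point of $\Omega$, and $(hb)_{h\in H}\in\Omega$ for all small $b$. This means that there is some $w$ with $x_i+h_ib+w\in K$ for all $i$, that is, $\Id+be\tp\in M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_layers}]
All vectors in $N(L_i)$ or $N(C_h)$ are perpendicular to $e$. This proves the lemma when $\dim V=1$, and we proceed by induction on $\dim V$. Borrowing a term from rigidity theory, call $(u_1,\dots,u_m)$ a \emph{stress} if $u_i\in N(L_i)$ for all $i$ and $\sum u_i=0$.

\medskip
\textbf{Claim 1.} Every stress satisfies $\sum_{i:h_i=h}u_i=0$ for all $h\in H$.

\textbf{Proof of Claim 1.} By \eqref{eq_hyp}, we have $\sum_i\ip{u_i}{\rho x_i-x_i}\leq0$ for all $\rho\in\SO(V)$. Take $\rho=\exp(t(be\tp-eb\tp))$ with $b\in V$ and differentiate at $t=0$. Since $u_i\perp e$, we get $\sum_ih_i\ip{u_i}{b}=0$. Hence $\sum_ih_iu_i=0$. Fix $c$ with $c+h_i>0$ for all $i$. We have just shown that $((c+h_i)u_i)_i$ is again a stress. Repeating this gives $\sum_i(c+h_i)^ku_i=0$ for every $k\geq0$, so $\sum_if(h_i)u_i=0$ for every polynomial $f$. Now choose $f$ to be $1$ at $h$ and $0$ on the rest of $H$.\hfill$\square$

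\medskip
\textbf{Claim 2.} For each $g\in H$, we can write $n_g=\sum_{i:h_i=g}u_i$ with $u_i\in N(L_i)$.

\textbf{Proof of Claim 2.} Let $J=\{i:h_i=g\}$. Suppose first that there is a non-zero stress $(v_i)$ supported on $J$. Let $U$ be the span of the $v_i$, let $V'=U^\perp$, and let $\pi$ be the orthogonal projection onto $V'$. Then $e\in V'$ and $\dim V'<\dim V$.

Given $\rho\in\SO(V')$, extend it by the identity on $U$ and take $w$ as in \eqref{eq_hyp}. Since $\rho x_i-x_i=\rho\pi x_i-\pi x_i\in V'$, we have $\ip{v_i}{w}\leq0$ for all $i$. These numbers sum to zero, so they all vanish and $w\in V'$. Therefore the points $\pi x_i$ and the sets $L_i\cap V'$ satisfy the hypotheses of the lemma in $V'$, with the same heights $h_i$. The vectors $\pi n_h$ lie in $N(C_h\cap V')$ and sum to zero, so they vanish by induction. Thus $n_g\in U$, say $n_g=\sum_{i\in J}\lambda_iv_i$. As $\sum_{i\in J}v_i=0$, we may add a constant to all the $\lambda_i$ to make them positive. This is the required representation.

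Now suppose that no non-zero stress is supported on $J$. Then the claim is the standard formula for the normal cone of an intersection (see~\cite[Theorem~6.42]{rw}); we include the argument. For each positive integer $k$, let $y_k$ minimise
\[
|y-n_g|^2+k\sum_{i\in J}\dist(y,L_i)^2
\]
over $y\in V$. Comparison with $y=0$ shows that $|y_k-n_g|\leq|n_g|$ and $\dist(y_k,L_i)\to0$. So any limit point $y$ of $(y_k)$ lies in $C_g$ and has $|y|^2\leq2\ip{y}{n_g}\leq0$. Hence $y_k\to0$. Let $y_{k,i}$ be the point of $L_i$ nearest to $y_k$. Then $y_{k,i}\to0$, the vector $u_{k,i}=k(y_k-y_{k,i})$ is an outer normal of $L_i$ at $y_{k,i}$, and the vanishing of the gradient at $y_k$ gives
\[
n_g-y_k=\sum_{i\in J}u_{k,i}.
\]
If $\sum_{i\in J}|u_{k,i}|$ were unbounded, then dividing by it and passing to a subsequence would produce a non-zero stress supported on $J$. So it is bounded, and a subsequential limit gives the claim.\hfill$\square$

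\medskip
The vectors supplied by Claim 2, for all $g\in H$ together, form a stress. By Claim 1, every $n_g$ is zero.
\end{proof}

We can now describe $Z$ near a sliding orientation. For a point $x$ of a closed set $F$ in a Euclidean space, the \emph{tangent cone} $\Tan(F,x)$ consists of all limits of sequences $(x_n-x)/t_n$ with $x_n\in F$ and $t_n\to0^+$. It is a closed cone, and under a smooth change of coordinates it is transformed by the derivative. We regard $\SO(d)$ as a submanifold of the space of matrices, with inner product $\ip{A}{B}=\operatorname{tr}(A\tp B)$. Its tangent space at $\Id$ is the space $\so(d)$ of skew-symmetric matrices.

In the situation of \eqref{eq_slide}, call $X\in\so(d)$ \emph{generic} if $Xe\neq0$ and $\ip{Xe}{s-s'}\neq0$ whenever $s,s'$ are distinct points of $S$ of the same height. As $Xe$ ranges over all of $e^\perp$, the non-generic matrices lie in finitely many hyperplanes of $\so(d)$.

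\begin{lemma}\label{lemma_tangent}
If $\Id\in Z$ and \eqref{eq_slide} holds, then $\Tan(Z,\Id)$ contains no generic matrix. Consequently, for each $\rho\in D$, the cone $\Tan(Z,\rho)$ lies in finitely many hyperplanes of the tangent space of $\SO(d)$ at $\rho$.
\end{lemma}
\begin{proof}
A \emph{stress at a placement} $(\rho,w)$ is a family of vectors $u_s\in N(K-\rho s-w)$, $s\in S$, with sum zero. If $\rho\in Z$, then there is a non-zero stress at $(\rho,w)$. Indeed, the non-empty open convex set $\prod_{s}(\operatorname{int}K-\rho s-w)$ misses the diagonal subspace of $(\RR^d)^S$, and a separating functional is such a stress.

To a stress we associate the matrix $T=\sum_su_s(\rho s)\tp$. If $AS+w'\subseteq K$, then summing the inequalities $\ip{u_s}{As+w'-\rho s-w}\leq0$ gives
\begin{equation}\label{eq_stress}
\ip{T}{A\rho^{-1}-\Id}\leq0\qquad\text{for all }A\in M.
\end{equation}
Taking $A=\exp(tY)\rho$ with $Y\in\so(d)$ and differentiating at $t=0$ shows that $T$ is symmetric.

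Suppose that $\rho_n\in Z$, $t_n\to0^+$ and $(\rho_n-\Id)/t_n\to X$. Choose placements $(\rho_n,w_n)$, and stresses $(u^n_s)$ at them with $\sum_s|u_s^n|=1$ and matrices $T_n$. Passing to a subsequence, these converge to a non-zero stress $(u_s)$ at a placement $(\Id,w)$, with matrix $T$. Since $S\subseteq K$, the numbers $\ip{u_s}{w}$ are non-negative. They sum to zero, so they vanish, and $(u_s)$ is also a stress at $(\Id,0)$.

The symmetric part of $\Id-\rho_n^{-1}$ is $\frac12(\rho_n-\Id)\tp(\rho_n-\Id)$. So whenever $\Id+E\in M$, inequality \eqref{eq_stress} gives
\[
\ip{T_n}{E\rho_n^{-1}}\leq\ip{T_n}{\Id-\rho_n^{-1}}=O(t_n^2).
\]
By Lemma~\ref{lemma_shear}, we may take $E=be\tp$ or $E=eb\tp$, with $b$ anywhere in a fixed ball about $0$. The left-hand side is then $\ip{b}{T_n\rho_ne}$ or $\ip{\rho_nb}{T_ne}$, respectively. It follows that
\[
T_n\rho_ne=O(t_n^2)\qquad\text{and}\qquad T_ne=O(t_n^2).
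\]
Subtracting, dividing by $t_n$ and taking the limit, we obtain $Ta=0$, where $a=Xe$.

Next, the matrix $T'$ of any stress at $(\Id,0)$ is positive semidefinite. Indeed, the vectors of the stress are perpendicular to $e$ by \eqref{eq_slide}, so $T'e=(T')\tp e=0$. For a unit vector $b\perp e$, applying \eqref{eq_stress} to the rotation $A=\Id-2bb\tp-2ee\tp$ now gives $\ip{b}{T'b}\geq0$.

Among the non-zero stresses of the form $u'_s=\lambda_su_s$ with $\lambda_s\geq0$, choose one whose support $J$ is minimal, and scale it so that all $\lambda_s\leq1$. Clearly $|J|\geq2$. Let $T'$ be its matrix. As $(u_s-u_s')$ is a stress too, both $T'$ and $T-T'$ are positive semidefinite. So $Ta=0$ implies $T'a=0$. Together with $T'e=0$, this says that
\[
\sum_{s\in J}\ip{s}{a}u'_s=0\qquad\text{and}\qquad\sum_{s\in J}\ip{s}{e}u'_s=0.
\]
But the coefficients in any relation $\sum_{s\in J}c_su'_s=0$ must be equal, since otherwise the vectors $(c_s-\min_Jc)u_s'$ would form a non-zero stress of smaller support. Hence both $\ip{s}{a}$ and $\ip{s}{e}$ are constant on $J$, and $X$ is not generic.
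\end{proof}

The next lemma provides the detours.

\begin{lemma}\label{lemma_detour}
Let $\rho\in D$ and let $O$ be a neighbourhood of $\rho$. Let $\gamma$ be a smooth path in $\SO(d)$ with $\gamma(0)=\rho$ and $\gamma'(0)\notin\Tan(Z,\rho)$. Then for all sufficiently small $t>0$, the orientation $\gamma(t)$ is loose and is joined to $\rho$ within $O$.
\end{lemma}
\begin{proof}
We may assume that $\rho=\Id$ and that \eqref{eq_slide} holds. Take a closed ball $B\subseteq\so(d)$ about $\gamma'(0)$ which misses $\Tan(Z,\Id)$, and a generic $X\in B$. Put $a=Xe$ and $Y=ae\tp-ea\tp$. Every matrix on the segment $[X,Y]$ sends $e$ to $a$, and so is generic. By Lemma~\ref{lemma_tangent}, the compact path-connected set $\Gamma=B\cup[X,Y]$ misses $\Tan(Z,\Id)$. By compactness, $\exp(t\Gamma)\subseteq O\setminus Z$ for all small $t>0$. This set contains $\exp(tY)$, and for small $t$ it also contains $\gamma(t)=\exp(t\gamma'(0)+o(t))$. So $\gamma(t)$ is loose, and it is joined to $\exp(tY)$ within $O$ by Lemma~\ref{lemma_lift}.

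It remains to show that $t\mapsto\exp(tY)$ lifts on some interval $[0,t_0]$ with $t_0>0$. For this we may rescale $Y$ so that $|a|=1$. Averaging the two kinds of matrices in Lemma~\ref{lemma_shear}, we find $\sigma>0$ with $\Id+\sigma Y\in M$. With $\Pi=aa\tp+ee\tp$, we also have $\Id-2\Pi\in\SO(d)\subseteq M$. Choose $w_1,w_2$ with $(\Id+\sigma Y)S+w_1\subseteq K$ and $(\Id-2\Pi)S+w_2\subseteq K$. Writing $\lambda_1=(\sin t)/\sigma$ and $\lambda_2=(1-\cos t)/2$, we have
\[
\exp(tY)=(1-\lambda_1-\lambda_2)\Id+\lambda_1(\Id+\sigma Y)+\lambda_2(\Id-2\Pi).
\]
For small $t\geq0$ this is a convex combination, so $\lambda_1w_1+\lambda_2w_2$ is a lift.
\end{proof}

\subsection{Completing the proof}

Let $N=\dim\SO(d)$. A \emph{chart} will mean an open subset of $\SO(d)$ diffeomorphic to $\RR^N$.

\begin{lemma}\label{lemma_almostall}
If $O$ is a chart, then almost every pair of points of $O$ is joined within $O$.
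\end{lemma}
\begin{proof}
Identify $O$ with $\RR^N$, and write $Z,D$ for the parts of these sets lying in $O$. For $v\neq0$, let $\pi_v$ be the orthogonal projection onto $v^\perp$.

We first show, by the usual cone argument for rectifiability (compare~\cite[Chapter~15]{mattila}), that the Hausdorff measure $\mathcal H^{N-1}$ is $\sigma$-finite on $D$. For a unit vector $v$ and a positive integer $k$, consider the closed set
\[
Z_{v,k}=\{z\in Z:|\pi_v(z'-z)|\geq|z'-z|/k\text{ for all }z'\in Z\text{ with }|z'-z|<1/k\}.
\]
On any subset of $Z_{v,k}$ of diameter less than $1/k$, the map $\pi_v$ has a Lipschitz inverse, so such a subset has finite $\mathcal H^{N-1}$-measure. Fix a countable dense set of unit vectors. For each $z\in D$, Lemma~\ref{lemma_tangent} gives some $v$ in this set with $\pm v\notin\Tan(Z,z)$, and then $z\in Z_{v,k}$ for large $k$. This proves $\sigma$-finiteness. In particular, $D$ is Lebesgue null.

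For $z\in Z$, we have $v\in\Tan(Z,z)$ if and only if for each $k$ there is some $t\in(0,1/k)$ with $\dist(z+tv,Z)<t/k$. So this is a Borel condition on $(z,v)$. For each $z\in D$ it holds only on a null set of $v$, by Lemma~\ref{lemma_tangent}. By Fubini's theorem, for almost every $v\in\RR^N$ the set
\[
D_v=\{z\in D: v\in\Tan(Z,z)\text{ or }-v\in\Tan(Z,z)\}
\]
is $\mathcal H^{N-1}$-null. Then so is $\pi_v(D_v)$, and hence almost every line parallel to $v$ misses $D_v$. It follows that almost every pair $(x,y)$ satisfies
\[
x\neq y,\qquad x,y\notin D,\qquad [x,y]\cap D_{y-x}=\emptyset.
\]
(The set of exceptional pairs is measurable, being a projection of a Borel set.)

Fix such a pair, and let $\gamma(t)=x+t(y-x)$ for $t\in[0,1]$. Whenever $\gamma(t)\in D$, Lemma~\ref{lemma_detour} applies in both directions along $\gamma$. In particular, these times are isolated in $\gamma^{-1}(Z)$, so we can list them as $t_1,t_2,\ldots\in(0,1)$, where the list may be finite or empty. Let $O_k\subseteq O$ be a neighbourhood of $\gamma(t_k)$ of diameter less than $1/k$. By Lemma~\ref{lemma_detour}, there are pairwise disjoint closed intervals $J_k\subseteq(0,1)$, with $t_k$ in the interior of $J_k$, such that $\gamma(J_k)\subseteq O_k$ and the two ends of $\gamma|_{J_k}$ are joined within $O_k$.

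On each $J_k$, replace $\gamma$ by a path in $O_k$ which has the same ends and which lifts. The result is a uniform limit of continuous paths, so it is a continuous path in $O$ from $x$ to $y$. It meets $D$ only at times interior to some $J_k$, so it lifts by Lemma~\ref{lemma_lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_local}]
By connectedness, it suffices to treat the case when $O$ is a chart. By Lemma~\ref{lemma_almostall}, the relation of being joined within $O$ has a class $C(O)$ of full measure in $O$. If $O'\subseteq O$ is another chart, then $C(O')$ meets $C(O)$, so $C(O')\subseteq C(O)$. We show that every $\rho\in O$ lies in $C(O)$.

If $\rho$ is loose, then it is joined within $O$ to all nearby orientations, so $\rho\in C(O)$. If $\rho$ is sliding, then it is joined within $O$ to a loose orientation by Lemmas~\ref{lemma_tangent} and~\ref{lemma_detour}, so again $\rho\in C(O)$.

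Suppose that $\rho$ is pinned. Take charts $O=O_1\supseteq O_2\supseteq\cdots$ containing $\rho$, with diameters tending to $0$, and placements $(\rho_n,w_n)$ with $\rho_n\in C(O_n)$. As $\rho_{n+1}\in C(O_n)$, there is a motion from $(\rho_n,w_n)$ to $(\rho_{n+1},w_{n+1})$ with orientations in $O_n$. Run it during the time interval $[1-\frac1n,1-\frac1{n+1}]$. We obtain a motion on $[0,1)$ whose orientation tends to $\rho$. By Lemma~\ref{lemma_lift}, $\rho_1$ is joined to $\rho$ within $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_polytopes}]
Apply Theorem~\ref{theorem_local} to the vertex set of the polytope, with $O=\SO(d)$.
\end{proof}

\section{Counterexamples in three or more dimensions}\label{section_counter}

In this section $d\geq3$, and $p,v,e$ are fixed orthonormal vectors in $\RR^d$. For a compact set $S$ we write $h_S(y)=\max_{s\in S}\ip{s}{y}$, so the width of $S$ in the direction of a unit vector $y$ is $h_S(y)+h_S(-y)$.

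Call a compact set $S$ \emph{normalised} if it contains $p$ and $-p$, and every other pair of its points is at distance less than $2$. In that case $|s|\leq2$ for all $s\in S$, the function $\ip{\cdot}{\pm p}$ is maximised on $S$ only at $\pm p$, and the width of $S$ is less than $2$ in all directions other than $\pm p$. The convex hull of a normalised set is normalised.

We say that a normalised set $S$ has a \emph{ridge at scale} $r\in(0,1/2)$ if there is some $\kappa>0$ such that, for all $y\in\Sph^{d-1}$,
\begin{align}
\max\{h_S(y),h_S(-y)\}&<1-13\kappa&&\text{if }|y-p|=r,\label{eq_valley}\\
h_S(y)+h_S(-y)&>2-2\kappa&&\text{if }|y-p|=2r.\label{eq_ridge}
\end{align}
Thus, as we move away from the diameter, the width first drops and then almost recovers. Since $h_S(y)\geq\ip{p}{y}$, condition \eqref{eq_valley} implies $13\kappa<r^2/2$. For fixed $r$ and $\kappa$, both conditions are preserved by small perturbations of $S$ in the Hausdorff metric.

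\begin{theorem}\label{theorem_criterion}
Let $S$ be a normalised set with ridges at arbitrarily small scales. Then there is an $S$-Kakeya convex body $K$ in which every motion $(\rho(t),w(t))$ with $\rho(0)p=p$ satisfies $\rho(t)p=p$ for all $t$. In particular, $S$ does not have the Kakeya rotation property.
\end{theorem}

Here is the idea. We cut $K$ out of a ball by a sequence of slightly tapered vertical slabs, which open alternately upwards and downwards. When the $n$th ridge faces the walls of the $n$th slab, $S$ fits only near the wide end of that slab. Any tilt of the diameter, however small, passes through this situation for all large $n$, so $S$ would have to travel up and down infinitely often. On the other hand, if the scales are far apart then each orientation has to respect just one slab, and so $K$ is $S$-Kakeya.

\subsection{Constructing the container}

Fix $S$ as in Theorem~\ref{theorem_criterion}, and put $\theta(\rho)=\min\{|\rho p-p|,|\rho p+p|\}\leq\sqrt2$. Say that a compact set $A$ is \emph{centred} in direction $y$ if $h_A(y)=h_A(-y)$.

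\begin{lemma}\label{lemma_centre}
Let $\rho\in\SO(d)$, and let $q$ be a unit vector with $0<|q-p|\leq1$. There is a vector $z=z(\rho,q)$ in the span of $p$ and $q$ such that $S(\rho,q):=\rho S-z$ is centred in both directions $p$ and $q$. Moreover, $|z|\leq4$, and $z\to0$ as $\theta(\rho)+|q-p|\to0$.
\end{lemma}
\begin{proof}
Write $h=h_{\rho S}$, $m(y)=(h(y)-h(-y))/2$ and $q=\alpha p+\beta a$, where $a\perp p$ is a unit vector and $\alpha,\beta>0$. We need $\ip{z}{p}=m(p)$ and $\ip{z}{q}=m(q)$, so we take
\[
z=m(p)\,p+\frac{m(q)-\alpha m(p)}{\beta}\,a.
\]
If $x(y)$ denotes a point of $\rho S$ maximising $\ip{\cdot}{y}$, then
\[
\ip{x(p)}{a}\leq\frac{h(q)-\alpha h(p)}{\beta}\leq\ip{x(q)}{a},
\]
and the same holds with $p,q,a$ replaced by $-p,-q,-a$. So both coefficients of $z$ have absolute value at most $2$.

Now let $\theta(\rho)+|q-p|\to0$. For every limit point $\rho_\infty$ of the rotations, the set $\rho_\infty S$ is normalised. Hence $x(p),x(q)\to p$ and $x(-p),x(-q)\to-p$. As $a\perp p$, both coefficients of $z$ tend to $0$.
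\end{proof}

\begin{lemma}\label{lemma_scales}
There are numbers $2=\delta_0>\delta_1>\cdots$ tending to $0$, ridges of $S$ with parameters $r_n\leq\delta_{n-1}$ and $\kappa_n$, and unit vectors $q_n$ in the span of $p$ and $v$ with $|q_n-p|=r_n$ $(n\geq1)$, such that the following holds. For $\rho,q$ as in Lemma~\ref{lemma_centre}, we have
\begin{equation}\label{eq_room}
|\ip{x}{q_n}|\leq1-13\kappa_n\qquad\text{for all }x\in S(\rho,q)
\end{equation}
in each of these two cases:
\begin{enumerate}[(i)]
\item $\theta(\rho)\geq\delta_{n-1}$;
\item $\theta(\rho)\leq\delta_n$ and $|q-p|\leq\delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\delta_{n-1}>0$ has been chosen. By compactness there is some $\eta>0$ such that the width of $\rho S$ in direction $p$ is at most $2-2\eta$ whenever $\theta(\rho)\geq\delta_{n-1}$. Choose a ridge with $r_n\leq\min\{\delta_{n-1},\eta/7\}$, and a corresponding vector $q_n$. In case (i), every $x\in S(\rho,q)$ has $|\ip{x}{p}|\leq1-\eta$ and $|x|\leq6$, so
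\[
|\ip{x}{q_n}|\leq1-\eta+6r_n\leq1-r_n\leq1-13\kappa_n.
\]
If $\theta(\rho)=0$, then one of $\pm\rho^{-1}q_n$ is at distance $r_n$ from $p$. So \eqref{eq_valley} gives
\begin{equation}\label{eq_axis}
\max_{x\in\rho S}|\ip{x}{q_n}|<1-13\kappa_n\qquad\text{whenever }\theta(\rho)=0.
\end{equation}
By compactness and the last part of Lemma~\ref{lemma_centre}, inequality \eqref{eq_room} holds in case (ii) once $\delta_n\in(0,\delta_{n-1}/2)$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_criterion}]
With the notation of Lemma~\ref{lemma_scales}, define the compact convex set
\[
K=\Big\{x\in\RR^d:\ |x|\leq13,\quad|\ip{x}{q_n}|\leq1+\kappa_n\big((-1)^n\ip{x}{e}-4\big)\text{ for all }n\geq1\Big\}.
\]

\textbf{Claim 1.} $K$ is $S$-Kakeya.

\textbf{Proof of Claim 1.} When $|\ip{x}{e}|\leq9$, the right-hand side of the $n$th constraint is at least $1-13\kappa_n$. So if $\theta(\rho)=0$, then $\rho S\subseteq K$ by \eqref{eq_axis}. Otherwise, take $k\geq1$ with $\delta_k<\theta(\rho)\leq\delta_{k-1}$. We show that
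\[
S(\rho,q_k)+7(-1)^ke\subseteq K.
\]
Let $x$ belong to the left-hand side. Then $|x|\leq13$. As $z(\rho,q_k)\perp e$, we also have $5\leq(-1)^k\ip{x}{e}\leq9$. Translating along $e$ does not change inner products with any $q_n$. For $n>k$ we have $\theta(\rho)\geq\delta_{n-1}$, while for $n<k$ both $\theta(\rho)$ and $r_k$ are at most $\delta_{k-1}\leq\delta_n$. So \eqref{eq_room} gives the $n$th constraint for all $n\neq k$. Finally, $S(\rho,q_k)$ is centred in direction $q_k$ and has diameter $2$. Hence $|\ip{x}{q_k}|\leq1$, which gives the $k$th constraint.\hfill$\square$

\medskip
\textbf{Claim 2.} If $(\rho,w)$ is a placement and $|\rho^{-1}q_n-p|=2r_n$, then $(-1)^n\ip{w}{e}>1$.

\textbf{Proof of Claim 2.} By \eqref{eq_ridge}, the width of $\rho S+w$ in direction $q_n$ exceeds $2-2\kappa_n$. So it has a point $x$ with $|\ip{x}{q_n}|>1-\kappa_n$. The $n$th constraint forces $(-1)^n\ip{x}{e}>3$, and we have $|x-w|\leq2$.\hfill$\square$

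\medskip
Now suppose that a motion has $\rho(0)p=p$ but $\rho(t_1)p\neq p$. Let $t_0$ be the last time before $t_1$ at which $\rho(t_0)p=p$, and take any $t\in(t_0,t_1]$. We have $|\rho(t_0)^{-1}q_n-p|=r_n$ for all $n$. On the other hand, $|\rho(t)^{-1}q_n-p|$ tends to $|\rho(t)^{-1}p-p|>0$, so it exceeds $2r_n$ for all large $n$. By the intermediate value theorem, for every large $n$ Claim 2 applies at some time in $(t_0,t)$. Thus $\ip{w(\cdot)}{e}$ takes values above $1$ and values below $-1$ on $(t_0,t)$. As $t$ can be arbitrarily close to $t_0$, this contradicts the continuity of $w$.
\end{proof}

\subsection{Bodies with many ridges}

A ridge can be created by a very small change near one end of the diameter.

\begin{lemma}\label{lemma_addridge}
Let $Q$ be a finite normalised set and let $\epsilon>0$. There is a finite set $G$, all of whose points are within distance $\epsilon$ of $p$, such that $Q\cup G$ is normalised and has a ridge at some scale less than $\epsilon$.
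\end{lemma}
\begin{proof}
Take $r>0$ small, and let
\[
\Sigma=\{g\in\Sph^{d-1}:|g-p|=2r\},\qquad G_0=\{2g-p:g\in\Sigma\}.
\]
The points of $G_0$ are at distance $4r$ from $p$. Let $y$ be a unit vector with $|y-p|=r$. Since $Q$ is finite and $r$ is small, $h_Q(\pm y)=\ip{p}{y}=1-r^2/2$. For $g\in\Sigma$ we have $|g-y|\geq r$, so
\[
0\leq\ip{2g-p}{y}\leq2(1-r^2/2)-(1-r^2/2)=1-r^2/2.
\]
Also, the points $2g-p$ and $-p$ show that $Q\cup G_0$ has width at least $2$ in each direction $g\in\Sigma$. Hence $Q\cup G_0$ satisfies \eqref{eq_valley} and \eqref{eq_ridge} with $\kappa=r^2/30$.

These inequalities remain true if we replace $G_0$ by $G=\{2\lambda g-p:g\in\Sigma'\}$, where $\Sigma'$ is a sufficiently dense finite subset of $\Sigma$ and $\lambda<1$ is sufficiently close to $1$. We may assume that all points of $G$ are within $5r$ of $p$. Each of them is then at distance $2\lambda<2$ from $-p$, at most $10r$ from the other points of $G$, and at most $|s-p|+5r$ from any $s\in Q\setminus\{-p\}$. So $Q\cup G$ is normalised if $r$ is small enough.
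\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_examples}]
(a) Start with a finite normalised set $Q_0$ whose convex hull has non-empty interior, and let $\epsilon_1=1$. Given $Q_{n-1}$ and $\epsilon_n$, let $Q_n=Q_{n-1}\cup G_n$ be provided by Lemma~\ref{lemma_addridge}. Choose $\epsilon_{n+1}\in(0,\epsilon_n/2)$ so small that the inequalities for the new ridge hold for all compact sets within Hausdorff distance $\epsilon_{n+1}$ of $Q_n$.

The set $Q=\bigcup_nQ_n$ consists of $p$ and a sequence converging to $p$. It is normalised, since any two of its points lie in some $Q_n$. It is within distance $\epsilon_{n+1}$ of $Q_n$ for each $n$, so it has ridges at arbitrarily small scales. Now apply Theorem~\ref{theorem_criterion} to its convex hull.

(b) For $y\in\Sph^{d-1}$ let $\tau(y)=\min\{|y-p|,|y+p|\}$, and put $r_n=4^{-n}$. Choose smooth functions $\phi_n:\Sph^{d-1}\to[0,1]$, depending only on $\tau$, with
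\[
\phi_n=1\ \text{ if }\tau=r_n\text{ or }\tau\geq3r_n,\qquad\phi_n=0\ \text{ if }\tau=2r_n\text{ or }\tau\leq r_n/2.
\]
Take $c_n>0$ decreasing so fast that $\sum_{k>n}c_k<c_n/14$ for all $n$, and that $\sum_n c_n\phi_n$ converges in $C^\infty$ to a function with $C^2$ norm as small as we wish. Then $h=1-\sum_nc_n\phi_n$ has $\nabla^2h+h\,\Id$ positive definite on the sphere. So it is the support function of a convex body $S$ with smooth boundary of positive curvature (see~\cite[Section~2.5]{schneider}). This body is close to the unit ball, centrally symmetric, and invariant under all rotations fixing $p$.

We have $h\leq1$, with equality exactly at $\pm p$, so $S$ is normalised. Where $\tau=r_n$ we have $h\leq1-c_n$. Where $\tau=2r_n$ the functions $\phi_1,\dots,\phi_n$ vanish, so $h>1-c_n/14$. Thus $S$ has a ridge at each scale $r_n$, with $\kappa=c_n/14$, and Theorem~\ref{theorem_criterion} applies. The final assertion follows because $\rho p=p$ implies $\rho S=S$.
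\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_typical}]
Let $\mathcal U\subseteq\mathcal K_d$ consist of the bodies whose diameter is positive and is attained by exactly one unordered pair of points. The singletons form a closed subset of $\mathcal K_d$. For each $k$, so do the bodies with two diametral pairs at Hausdorff distance at least $1/k$ from each other. Hence $\mathcal U$ is a $G_\delta$ set.

Each body in $\mathcal U$ is similar to a normalised body. Any two such normalised copies differ by an orthogonal map sending $p$ to $\pm p$, so they have ridges at the same scales. Let $\mathcal U_k$ consist of the bodies in $\mathcal U$ whose normalised copies have a ridge at some scale less than $1/k$. If $S_j\to S$ in $\mathcal U$, then the diametral pairs converge, so the normalised copies can be chosen to converge as well. Therefore $\mathcal U_k$ is relatively open in $\mathcal U$, and is a $G_\delta$ subset of $\mathcal K_d$.

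It is also dense. Indeed, any convex body can be approximated by the convex hull of a finite set $Q$ with at least two points. After a similarity, $\pm p$ is a diametral pair of $Q$. For small $\epsilon>0$ the set $\{\pm p\}\cup(1-\epsilon)Q$ is close to $Q$, and it is normalised because $|(1-\epsilon)s\pm p|\leq2-\epsilon$ for $s\in Q$. Applying Lemma~\ref{lemma_addridge} and taking the convex hull gives a nearby member of $\mathcal U_k$.

So $\bigcap_k\mathcal U_k$ has meagre complement. The Kakeya rotation property is invariant under similarities, so by Theorem~\ref{theorem_criterion} no body in this intersection has it.
\end{proof}

\section{Concluding remarks}\label{section_concluding}

Theorem~\ref{theorem_polytopes} also yields bodies with $C^1$ boundary that have the Kakeya rotation property. If $P$ is a polytope and $B$ is a ball centred at $0$, then the placements of $P+B$ in $K$ are exactly the placements of $P$ in the convex set $\{x:x+B\subseteq K\}$. Hence $P+B$ has the property.

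We have not classified all bodies with the property. For $d\geq3$, both they and the bodies without it are dense, so any classification has to depend on arbitrarily fine features of the boundary. One specific case raised in~\cite{problems} is covered by neither of our arguments.

\begin{question}[Janzer \cite{problems}]
Does a two-dimensional disc in $\RR^d$, $d\geq3$, have the Kakeya rotation property?
\end{question}

The body $S$ in Janzer's four-dimensional example is semialgebraic, and all the oscillation is built into $K$. In our examples $S$ itself oscillates at infinitely many scales. We do not know whether this can be avoided in three dimensions.

\begin{question}
Does every semialgebraic convex body in $\RR^3$ have the Kakeya rotation property?
\end{question}

\end{document}
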